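# Generic magnetic wells in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the low-lying spectrum of the semiclassical magnetic Laplacian for an open dense set of magnetic potentials, on a compact Riemannian manifold of any dimension $d\ge4$. Constant-rank wells are not dense: a well can sit stably at a point where the rank of the field drops. We classify the generic wells and prove that each eigenvalue has a complete expansion in powers of $\hbar^{1/12}$. When the rank drops, a positive term of order $\hbar^{4/3}$ appears, and the eigenvalues separate at the scale $\hbar^2$, $\hbar^{11/6}$ or $\hbar^{5/3}$.

## 1 – Introduction

### 1.1 – Context

Let $(M,g)$ be a compact Riemannian manifold of dimension $d$, possibly with boundary. Let $A$ be a smooth real 1-form and $B=\mathrm dA$. We study the eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of the Dirichlet realization of
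$$\mathcal L_\hbar=(i\hbar\,\mathrm d+A)^*(i\hbar\,\mathrm d+A)$$
as $\hbar\to0$. The metric turns $B(q)$ into a skew-symmetric operator. The *magnetic intensity* $b(q)=\mathrm{Tr}^+B(q)$ is half the sum of the moduli of its eigenvalues, and we put $b_0=\min b$. Helffer and Mohamed [HM] proved that, on the form domain and for small $\hbar$,
$$(1+C\hbar^{1/4})\langle\mathcal L_\hbar u,u\rangle\ge\hbar\int_M(b-C\hbar^{1/4})|u|^2.\tag{1.1}$$
For an interior minimum they obtained $-C\hbar^{5/4}\le\lambda_1-b_0\hbar\le C\hbar^{4/3}$.

The next terms are known for non-degenerate wells in dimension two [HK1, RV], in dimension three [HKRV], and for symplectic fields [Ko, Mo1]. Morin [Mo2] treated fields of constant rank near the well in any dimension, to an order limited by resonances. In all these works the expansion is in powers of $\hbar^{1/2}$.

The rank of a generic field drops only on a thin set [Ma], so one may expect constant rank at the well to be typical; compare [HK2, §6.1]. However, $b$ has a conical singularity where the rank drops, and such a singularity traps minima in a stable way. The same mechanism produces low-rank solutions in semidefinite optimization [AHO]. We show that it occurs for an open set of fields in every dimension $d\ge4$, and we solve the resulting spectral problem.

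Two lines of earlier work are close to ours. Ivrii [Iv] obtained sharp Weyl asymptotics in dimension four near the hypersurface where the rank drops. The scale $\hbar^{4/3}$ is familiar for fields which *vanish* [Mon, HM, He, DR]. We know of no earlier expansion of individual eigenvalues at a generic well where a non-vanishing field changes rank.

### 1.2 – Main results

From now on $d\ge4$. Let $\mathscr A$ be the open set of potentials for which $b$ does not attain its minimum on $\partial M$. If $M$ is closed, every potential belongs to $\mathscr A$.

The space $\mathfrak{so}(k)$ of real skew-symmetric matrices has dimension $m=k(k-1)/2$. We pair its elements by $\langle J,\beta\rangle=\sum_{i<j}J_{ij}\beta_{ij}$. The operator norm $\|J\|$ is then the dual norm of $\mathrm{Tr}^+$.

Let $B(q_0)$ have rank $2s$ and kernel $K$ of dimension $k=d-2s$. Near $q_0$ we have $TM=\mathcal E\oplus\mathcal F$, where $\mathcal E$ and $\mathcal F$ are the smooth spectral subbundles of the $2s$ large and the $k$ small eigenvalues. Choose an orthonormal frame $(F_i)$ of $\mathcal F$, which identifies $K$ with $\mathbf R^k$. Put
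$$\beta=(B(F_i,F_j))_{ij},\qquad b_s=\mathrm{Tr}^+B|_{\mathcal E},\qquad \ell=\mathrm d\beta(q_0):T_{q_0}M\to\mathfrak{so}(k).$$
Then $b=b_s+\mathrm{Tr}^+\beta$, and $b_s$ is smooth. Since $\mathrm dB=0$, the restriction $\ell_K=\ell|_K$ is a closed 2-form on $\mathbf R^k$ with linear coefficients.

**Assumption 1.** The intensity attains its minimum $b_0>0$ at a single interior point $q_0$, and $\ell$ is onto.

The set $S=\{\beta=0\}$ is then a submanifold of codimension $m$, on which $b=b_s$. By minimality there is a unique $J\in\mathfrak{so}(k)$ with $\mathrm db_s(q_0)=-\langle J,\ell(\cdot)\rangle$, and $\|J\|\le1$.

**Assumption 2.** We have $\|J\|<1$, and the Hessian of $b|_S$ at $q_0$ is positive definite. The linear map $\ell_K$ and the 2-form $B|_{T_{q_0}S}$ have maximal rank.

We attach to the well a *model operator* $P(\sigma)$.

- If $k\ge3$, then on $L^2(\mathbf R^k)$,
$$P(\sigma)=|D_t-\mathsf a(t)|^2-\langle J,\sigma+\ell_K(t)\rangle,\qquad \mathrm d\mathsf a=\sigma+\ell_K(t),$$
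where $\mathsf a$ is a polynomial of degree two and $\sigma\in\mathfrak{so}(k)$. By translation, the spectrum depends only on $\sigma$ modulo $\ell(K)$, so we take $\sigma\in\ell(K)^\perp$.
- If $k=2$, choose the frame so that $\ell_K(t)_{12}=\gamma t_1$ with $\gamma>0$, and put $\alpha=J_{12}$. Then on $L^2(\mathbf R)$, with $\sigma\in\mathbf R$,
$$P(\sigma)=D_t^2+(\sigma-\gamma t^2/2)^2-\alpha\gamma t.$$
- If $k=1$, then $P(\sigma)$ is the number $\sigma^2$, with $\sigma\in\mathbf R$. If $k=0$, then $P=0$.

Let $\mu(\sigma)$ be the lowest eigenvalue of $P(\sigma)$, and $\Lambda=\min\mu$.

**Assumption 3.** The function $\mu$ has a unique minimum point $\sigma_*$. The multiplicity of the lowest eigenvalue equals a constant $N$ for all parameters close to $(J,\ell_K,\sigma_*)$. The minimum is non-degenerate.

For $k\le2$ we always have $N=1$.

**Theorem 1.1.** *The set $\mathscr G$ of potentials satisfying Assumptions 1, 2 and 3 is open and dense in $\mathscr A$ for the $C^\infty$ topology. The corank $k$ of the well is locally constant on $\mathscr G$. It takes exactly the values $k\ge0$ such that*
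$$k\equiv d \pmod 2,\qquad k(k-1)/2\le d.$$

**Theorem 1.2.** *Let $A\in\mathscr G$. For every $j\ge1$, the eigenvalue $\lambda_j$ has a complete asymptotic expansion*
$$\lambda_j\sim\hbar\sum_{r\ge0}c_{j,r}\,\hbar^{r/12}.$$

1. *We have $\Lambda>0$ if and only if $k\ge2$, and*
$$\lambda_j=b_0\hbar+\Lambda\hbar^{4/3}+\begin{cases}\nu\hbar^{3/2}+o(\hbar^{3/2})&\text{if }k\le2,\\ O(\hbar^{5/3})&\text{if }k\ge3.\end{cases}$$
*Here $\nu=0$ if $k=0$. Otherwise $\nu=\frac12\big(\mu''(\sigma_*)\,\mathrm{Hess}(b|_S)(\mathbf e,\mathbf e)\big)^{1/2}$, where $\mathbf e$ is a unit vector of $K\cap T_{q_0}S$.*

2. *There is a sequence $e_1\le e_2\le\cdots\to+\infty$ such that*
$$\lambda_j-\lambda_1=(e_j-e_1)\hbar^\kappa+o(\hbar^\kappa),\qquad \kappa=\begin{cases}2&\text{if }\dim S\ge2,\\ 11/6&\text{if }\dim S=1,\\ 5/3&\text{if }\dim S=0.\end{cases}$$
*The $e_j$ are the eigenvalues of the Weyl quantization of a scalar positive definite quadratic form $\mathfrak q$ plus an affine Hermitian matrix symbol of size at most $N$. In particular $e_1<e_2$ if $N=1$. If $\dim S\ge2$, then $\mathfrak q$ is $\frac12\mathrm{Hess}(b|_S)$ minimized along the kernel of $B|_{T_{q_0}S}$, viewed on the symplectic quotient.*

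**Remark 1.3.** For $k\le1$ the rank is constant near $q_0$, which is the setting of [Ko, Mo1, Mo2]. The new wells are those with $k\ge2$, and they exist in every dimension $d\ge4$. The exponent $4/3$ of Helffer and Mohamed is therefore attained on an open set of non-vanishing fields. The exponent $\kappa=5/3$ first occurs for $(d,k)=(6,4)$, and $\kappa=11/6$ for $(d,k)=(11,5)$.

**Remark 1.4.** No simplicity or non-resonance condition is imposed on the eigenvalues of $B$.

### 1.3 – Related questions and perspectives

We do not know whether $N=1$ generically when $k\ge3$. Our proof avoids this question, but it leaves open the generic simplicity of $\lambda_1$ in that case. Our estimates are for fixed $j$, and it would be interesting to describe the whole spectrum below $b_1\hbar$ for some $b_1>b_0$.

### 1.4 – Structure of the paper

Section 2 studies the model operator, and Section 3 proves Theorem 1.1. Section 4 contains three lemmas on quasimodes. In Section 5 we localize the eigenfunctions. In Section 6 we remove the cyclotron motion and then the model operator. Section 7 treats the remaining oscillators and proves Theorem 1.2.

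The order of the reductions, from the fastest motion to the slowest, follows [HKRV, Mo2]. In place of Birkhoff normal forms we use a version of the Feshbach–Grushin method [SZ].

## 2 – The model operator

In this section $k\ge2$, $\|J\|<1$, and $\ell_K$ has maximal rank. For $k\ge3$ put $p=D_t-\mathsf a$ and $\varpi=\sigma+\ell_K(t)$. For $k=2$ put $p=(D_t,\sigma-\gamma t^2/2)$ and $\varpi_{12}=\gamma t$. In both cases $[p_i,p_j]=i\varpi_{ij}$, so
$$P=\sum G_{ij}p_ip_j,\qquad G=\mathrm{Id}+iJ>0.$$
The next lemma holds for any positive definite Hermitian $G$. We write $\mathscr S$ for the Schwartz space.

**Lemma 2.1.** *The operator $P$ has compact resolvent and $\mu>0$. Moreover $\mu(\sigma)\to+\infty$ as $\sigma\to\infty$, locally uniformly in the other parameters. The eigenfunctions lie in $\mathscr S$. If $\Pi$ projects onto $\ker(P-e)$, then $P-e+\Pi$ is an automorphism of $\mathscr S$. The eigenvalues depend continuously on the coefficients of $P$, and the projector of an isolated group of eigenvalues depends smoothly on them as an operator on $\mathscr S$.*

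*Proof.* We have $P\ge c|p|^2$. Following [HM], pair $[p_i,p_j]v$ with $\theta_{ij}v$, where $\theta=\varpi(1+|\varpi|^2)^{-1/2}$, and integrate by parts. This gives
$$\int|\varpi||v|^2\le C\|pv\|^2+C\|v\|^2.\tag{2.1}$$
Since $|\varpi|\ge c|t|$, the resolvent is compact. Since $pv=0$ implies $\varpi v=0$, we have $\mu>0$. For the growth of $\mu$, use $|\varpi|\ge|\sigma|$ if $k\ge3$, and $|t|+p_2^2\ge c|\sigma|^{1/2}-C$ if $k=2$.

Suppose $(P-z)v=f\in\mathscr S$. Apply (2.1) to $\chi v$, where $\chi$ is a bounded truncation of $\langle t\rangle^r$, and use the IMS formula. We get
$$\|\langle t\rangle^{r+1/2}v\|\le C\|\langle t\rangle^rv\|+C\|\langle t\rangle^rf\|.$$
Elliptic estimates on unit balls have polynomially growing constants. Hence each seminorm of $v$ in $\mathscr S$ is bounded by $\|v\|$ and seminorms of $f$, locally uniformly in the coefficients. This proves the statements on $\mathscr S$.

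Continuity of the eigenvalues follows from the min-max principle and the compactness of bounded sets of $\mathscr S$. The resolvent identity on $\mathscr S$ then shows that the resolvent, and hence the Riesz projectors, are smooth. ∎

**Lemma 2.2.** *Assumption 3 holds for an open dense set of parameters $\vartheta=(J,\ell_K)$.*

*Proof.* Under Assumption 3, $\mu$ is locally the mean of an isolated group of eigenvalues, so it is smooth. For nearby $\vartheta$, all minimizers stay close to $\sigma_*$. Openness follows from the implicit function theorem.

*Density for $k\ge3$.* Call *tilt* the addition to $J$ of a small $J'\in\ell(K)^\perp$. A tilt subtracts the constant $\langle J',\sigma\rangle$ from $P(\sigma)$. The concave function $J'\mapsto\min_\sigma(\mu(\sigma)-\langle J',\sigma\rangle)$ is differentiable almost everywhere. So the minimizer is unique for almost every tilt.

Fix an open set of parameters. Among its elements with a unique minimizer, choose $\vartheta_0$ for which the multiplicity $N$ at the minimizer $\sigma_0$ is smallest. Near $(\vartheta_0,\sigma_0)$ the $N$ lowest eigenvalues form an isolated group, and their mean $\bar\mu\ge\mu$ is smooth.

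If $\vartheta$ is close to $\vartheta_0$ and has a unique minimizer, the multiplicity there is exactly $N$. Thus $\mu=\bar\mu$ at that point, which is also a local minimum of $\bar\mu(\vartheta,\cdot)$. By Sard's theorem, some small tilt $\vartheta_1$ of $\vartheta_0$ has a unique minimizer $\sigma_1$ which is a non-degenerate minimum of $\bar\mu(\vartheta_1,\cdot)$.

For $\vartheta$ near $\vartheta_1$, let $\sigma(\vartheta)$ be the critical point of $\bar\mu(\vartheta,\cdot)$ near $\sigma_1$. We have $\mu=\bar\mu$ at $(\vartheta,\sigma(\vartheta))$ for a dense set of $\vartheta$, hence for all $\vartheta$ near $\vartheta_1$. Now $\mu-\bar\mu$ is invariant under tilts, while the derivative of $\sigma(\vartheta)$ with respect to the tilt is invertible. Therefore $\mu=\bar\mu$ on a neighborhood of $(\vartheta_1,\sigma_1)$, and $\vartheta_1$ satisfies Assumption 3.

*Density for $k=2$.* By scaling and reflection we may take $\gamma=1$ and $0<\alpha<1$. We claim that
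$$\partial_\alpha\partial_\sigma\mu<0.\tag{2.2}$$
This is a correlation inequality of Griffiths type, and we prove it by duplicating the variable as in [Gi].

Let $u>0$ be the normalized ground state and $R$ the reduced resolvent. Put
$$\Psi=u\otimes u,\qquad\phi=R(tu)\otimes u-u\otimes R(tu),\qquad\mathsf H=P\otimes1+1\otimes P-2\mu,$$
and use the coordinates $\xi=t_1+t_2$, $\eta=t_1-t_2$. Then $\mathsf H\Psi=0$ and $\mathsf H\phi=\eta\Psi$. Second-order perturbation theory gives
$$\partial_\alpha\partial_\sigma\mu=-2\langle R(tu),t^2u\rangle=-\int\xi\eta\,\phi\Psi\,\mathrm dt_1\mathrm dt_2.$$

On a half-plane or a quadrant, the Dirichlet realization of $\mathsf H$ is positive definite, so its inverse is positivity improving. As $\phi$ is odd in $\eta$, we get $\phi>0$ for $\eta>0$. Write $\check f(\xi,\eta)=f(-\xi,\eta)$. The part of the potential which is odd in $\xi$ is $-\alpha\xi$, so
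$$\mathsf H(\Psi-\check\Psi)=2\alpha\xi\check\Psi,\qquad \mathsf H(\phi-\check\phi)=\eta(\Psi-\check\Psi)+2\alpha\xi\check\phi.$$
The first equation gives $\Psi>\check\Psi$ for $\xi>0$. The second then gives $\phi>\check\phi$ for $\xi,\eta>0$. The integral above is twice the integral of $\xi\eta(\phi\Psi-\check\phi\check\Psi)$ over this quadrant, which proves (2.2).

By (2.2), the set $\{\partial_\sigma\mu=0\}$ is a smooth curve in the $(\alpha,\sigma)$-plane. If $\alpha$ is a regular value of its projection, all critical points of $\mu$ are non-degenerate. If the concave function $\alpha\mapsto\min_\sigma\mu$ is differentiable at $\alpha$, all minimizers have the same value of $\partial_\alpha\mu$, so there is only one. Both properties hold for almost every $\alpha$. ∎

## 3 – Proof of Theorem 1.1

### 3.1 – Stability

Suppose that $\ell$ is onto at $q_0$. Use coordinates $(x,\beta)$, so that $b=b_s(x,\beta)+\mathrm{Tr}^+\beta$ and $J=-\partial_\beta b_s(q_0)$. Assume that $\partial_xb_s=0$, $\partial_x^2b_s>0$ and $\|J\|<1$ at $q_0$.

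On a small neighborhood, $b(x,\beta)\ge b(x,0)+c|\beta|$, and $b(\cdot,0)$ is strictly convex. Both facts persist under small perturbations of $A$. So the perturbed intensity has exactly one minimum point in a fixed neighborhood, namely the critical point of its restriction to the perturbed $S$. This point and its data $(J,\ell)$ vary continuously. With Lemma 2.2, this shows that $\mathscr G$ is open and that $k$ is locally constant.

### 3.2 – Density

Fix a point and a non-zero value of $B$ there. In normal coordinates $(w,t)\in\mathbf R^{2s}\times\mathbf R^k$, this value is a combination of the forms $\mathrm dw_{2a-1}\wedge\mathrm dw_{2a}$ with positive coefficients. Add to $A$ the form
$$\sum_i\mathsf a_i(w,t)\,\mathrm dt_i+f(w,t)\,\mathrm dw_2,\tag{3.1}$$
with $\mathsf a_i$ and $f$ homogeneous quadratic. This adds $\mathrm d_t\mathsf a$ to $\ell$ and $\partial_{w_1}f$ to $\mathrm db_s$. Hence $\ell$ and $\mathrm db_s$ can be prescribed freely, subject only to $\ell_K$ being closed.

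In the bundle of 1-jets of closed 2-forms, let $\mathscr C_k$ be the set of jets of corank $k<d$ for which $\ell$ is onto and $\mathrm db_s$ vanishes on $\ker\ell$. It is a submanifold of codimension $m+(d-m)=d$, on which $(\ell,J)$ are free parameters. The 1-jet of $B$ is transversal to $\mathscr C_k$ at a point exactly when the corresponding critical point of $b|_S$ is non-degenerate.

Each of the following conditions defines a finite union of submanifolds of positive codimension in $\mathscr C_k$, being semialgebraic with empty interior in an orthonormal frame.

- $\|J\|=1$.
- The rank of $\ell_K$ is not maximal. Indeed the closed form $\sum_{i\in\mathbf Z/k}t_i\,\mathrm dt_i\wedge\mathrm dt_{i+1}$ has maximal rank.
- The rank of $\ell_K$ is maximal but that of $B|_{\ker\ell}$ is not. This cannot happen for $k\le2$. For $k\ge3$, the projection of $\ker\ell$ along $K$ is an arbitrary subspace of codimension $m-k$ in the symplectic space $\mathbf R^{2s}$.

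Apply Thom's transversality theorem [GG] to the 2-jet of $A$. For a dense set of potentials, $B$ is transversal to the rank strata, and its 1-jet is transversal to each $\mathscr C_k$ and avoids the three sets above. Transversality to the stratum of corank $k$ means that $\ell$ is onto. In particular $B$ does not vanish, since $d(d-1)/2>d$.

For such a potential in $\mathscr A$, every minimum point of $b$ satisfies Assumption 2. Choose one, $q_0$. Perturb $A$ inside the neighborhood of §3.1, keeping the jet at $q_0$ in $\mathscr C_k$, so that $b(q_0)$ decreases slightly and $(J,\ell_K)$ falls in the set of Lemma 2.2. By §3.1, $q_0$ becomes the only global minimum. The new potential lies in $\mathscr G$.

### 3.3 – The values of $k$

The two conditions on $k$ are clearly necessary. Assume that they hold; then $s\ge1$.

In normal coordinates at an interior point, take $A_1$ of the form (3.1), with $\mathsf a$ quadratic and $\mathrm d_t\mathsf a:\mathbf R^d\to\mathfrak{so}(k)$ onto, but now with $\partial_{w_1}f=|q|^2$. Put $B_0=\sum\mathrm dw_{2a-1}\wedge\mathrm dw_{2a}$. The Euclidean pairing $\langle B_0,\mathrm dA_1\rangle$ equals $|q|^2$, so $\mathrm dA_1$ vanishes only at the origin. By transversality, $A_1$ extends from a small ball to $M$ in such a way that $\mathrm dA_1$ has no other zero.

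Let $A_0$ be a potential with $\mathrm dA_0=B_0$ on the ball, and take $A=A_1+\delta A_0$ with $\delta>0$ small. On the ball,
$$b\ge(1-C|q|^2)(\delta s+|q|^2)\ge b(0)+|q|^2/2.$$
Outside the ball, $b\ge c>b(0)$. So the origin is the only minimum. It has corank $k$, and §3.1 applies to it with $J=0$. By density, some nearby element of $\mathscr G$ has the same corank. ∎

## 4 – Three lemmas on quasimodes

### 4.1 – Notations

Let $\rho\to0$, possibly along a sequence. We work on $L^2(\mathbf R^{d_1};\mathbf C^N)\otimes L^2(\mathbf R^{d_2})$. The *fast variables* are the position and momentum operators of the first factor. The *slow variables* $Y=(Y_a)$ act on the second. They come in pairs, unitarily equivalent to $(\rho^ry,\rho^rD_y)$, where $r\ge0$ depends on the pair.

We write $f\lesssim g$ if $f\le C_\eta(\rho^{-\eta}g+\rho^{1/\eta})$ for every $\eta>0$. A family $u=u_\rho\in\mathscr S$ is *tempered* if $\|Tu\|\lesssim1$ for every monomial $T$ in the variables. It is *negligible* if all these norms are $O(\rho^\infty)$.

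When $r$ is a power of two, the Cauchy–Schwarz inequality gives $\|Tv\|\le\|v\|^{1-1/2r}\|(T^*T)^rv\|^{1/2r}$. Taking $r$ large, we obtain
$$\|Tv\|\lesssim\|v\|\quad\text{whenever, for some $C$, }\ \|(T^*T)^rv\|=O(\rho^{-C})\text{ for all }r\ge0.\tag{4.1}$$
In particular, a tempered family of norm $O(\rho^\infty)$ is negligible.

A *series* is a formal sum $\sum\rho^jH_{j,I}Y^I$ of Weyl-ordered monomials. Its coefficients are continuous linear maps, with continuous formal adjoints, between Schwartz spaces in the fast variables or spaces $\mathbf C^N$. The symbol $O(\rho^r)$ stands for $\rho^r$ times a series.

Some slow variables, whose commutators are $O(\rho)$, may be declared *small*. A series is a power series in $\rho$ and the small variables, with coefficients polynomial in the other variables. Its *leading term* is the constant term of this power series. When there are small variables, a tempered family is required to stay tempered after they are multiplied by $\rho^{-\delta}$, for some $\delta>0$.

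Series are multiplied by Moyal's formula. By Borel summation they act on tempered families modulo negligible ones, without changing $\delta$. A *quasimode* of a Hermitian series $H$ is a tempered $u$ with $\|u\|=1+O(\rho^\infty)$, together with a real $\lambda=\lambda_\rho$, such that $(H-\lambda)u$ is negligible.

### 4.2 – Localization, reduction and zoom

The first lemma also holds for series in non-integer powers of $\rho$.

**Lemma 4.1.** *Let $H=H_0(Y)+O(\rho^\delta)$ be Hermitian, with no small variables. Assume that $[Y_a,Y_b]=O(\rho^\delta)$ and that, for $y\in\mathbf R^{2d_2}$,*
$$H_0(y)\ge e+c\min(1,|y|^2).$$
*Then a quasimode with $\lambda\le e+C\rho^\delta$ is tempered in the variables $\rho^{-\delta/3}Y$, and $|\lambda-e|\lesssim\rho^\delta$.*

*Proof.* Let $\mathcal B$ be the coherent state transform in the slow variables. The anti-Wick and Weyl quantizations of a polynomial differ by $\rho^\delta$ times a polynomial. So by (4.1), for tempered $v$,
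$$\Big|\langle Hv,v\rangle-\int\langle H_0(y)\mathcal Bv(y),\mathcal Bv(y)\rangle\,\mathrm dy\Big|\lesssim\rho^\delta\|v\|^2.$$
Taking $v=u$ gives the bound on $\lambda$. All moments of $\|\mathcal Bv\|^2$ are $\lesssim1$, so
$$\sum_a\|Y_av\|^2\le\int|y|^2\|\mathcal Bv\|^2\lesssim\int\min(1,|y|^2)\|\mathcal Bv\|^2\lesssim\rho^\delta\|v\|^2+|\langle(H-\lambda)v,v\rangle|.$$

Let $m_r$ be the largest norm of a monomial of degree $r$ in $Y$ applied to $u$, and take for $v$ such a vector. Commute $H$ with the monomial and move the remaining factors $Y_a$ to the right. Each commutation gains $\rho^\delta$, so
$$m_{r+1}^2\lesssim\rho^\delta m_r^2+m_r\sum_{l=1}^r\rho^{l\delta}m_{r-l}.$$
By induction $m_r\lesssim\rho^{r\delta/3}$. Fast variables are included by (4.1). ∎

**Lemma 4.2.** *Let $H$ be a Hermitian series whose leading term $H_0$ is a self-adjoint operator in the fast variables only. Let $e$ be an eigenvalue of $H_0$ whose projector $\Pi_0$ has finite rank and range in $\mathscr S$. Assume that $H_0-e+\Pi_0$ is an automorphism of $\mathscr S$. Let $V$ be a series with $V^*V=1$, whose leading term is an isometry from some $\mathbf C^{N'}$ onto $\operatorname{ran}\Pi_0$, and assume $(1-VV^*)HV=O(\rho^r)$.*

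*Then there are a series $U$ and a Hermitian matrix series $\mathcal N$ such that*
$$U^*U=1,\qquad HU=U\mathcal N,\qquad\mathcal N=V^*HV+O(\rho^{2r}).$$
*The map $U$ sends quasimodes of $\mathcal N$ to quasimodes of $H$. The map $U^*$ sends quasimodes of $H$ with $\lambda=e+O(\rho^\delta)$, $\delta>0$, to quasimodes of $\mathcal N$. Both preserve $\lambda$, and preserve scalar products of such quasimodes modulo $O(\rho^\infty)$.*

*Proof.* Take $e=0$. Put $\Pi=VV^*$, $\mathcal N_0=V^*HV$ and $R=(1-\Pi)HV$. Consider the equation
$$(1-\Pi)H(1-\Pi)T+\Pi T-T\mathcal N_0=TR^*T-R.$$
The linear operator on the left has the invertible leading term $H_0+\Pi_0$, and $R$ has no leading term. Iteration gives a unique solution $T$ with no leading term, and $T=O(\rho^r)$. Since $(1-\Pi)T$ is also a solution, $\Pi T=0$.

The equation now reads $H(V+T)=(V+T)(\mathcal N_0+R^*T)$. We take $U=(V+T)(1+T^*T)^{-1/2}$ and $\mathcal N=U^*HU$.

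The projector $UU^*$ commutes with $H$. If $u$ is a quasimode of $H$ and $u'=(1-UU^*)u$, then $(H-\lambda+UU^*)u'$ is negligible. Inverting the leading term gives $\|u'\|\lesssim\rho^{\delta'}\|u'\|$ for some $\delta'>0$. So $u'$ is negligible. ∎

By uniqueness of $T$, the series $\mathcal N$ inherits every symmetry of $H$ and $V$. If a series $V$ only satisfies $V^*V=1+O(\rho^r)$, we *normalize* it by passing to $V(V^*V)^{-1/2}$.

**Lemma 4.3.** *Let $a\ge1$ be an integer. Suppose that there are no fast variables, and that all variables are small with commutators $O(\rho^{2a})$. Let $\mathcal N=\mathfrak q(Y)+\cdots$ be Hermitian, where $\mathfrak q$ is a scalar positive definite quadratic form. Assume that the other terms $\rho^jY^I$ satisfy $j+a|I|\ge2a$ and $(j,|I|)\ne(0,2)$.*

*Then a quasimode with $\lambda\le C\rho^{2a}$ is tempered in the variables $\rho^{-a}Y$. It is thus a quasimode of the series $\rho^{-2a}\mathcal N(\rho^aY)$.*

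*Proof.* Suppose that it is tempered in $Y'=\rho^{-a'}Y$, with $0<a'<a$. Then $\rho^{-2a'}\mathcal N=\mathfrak q(Y')+O(\rho^\delta)$ with $\delta=\min(a',1,a-a')$. Lemma 4.1 lets us replace $a'$ by $a'+\delta/3$. Iterating, $a'$ tends to $a$, which is enough because $\lesssim$ allows arbitrarily small losses. ∎

## 5 – Localization of the eigenfunctions

From now on $A\in\mathscr G$, and
$$\epsilon=\hbar^{1/3},\qquad\rho=\hbar^{1/12}=\epsilon^{1/4}.$$

### 5.1 – Coordinates

**Lemma 5.1.** *Near $q_0$ there are coordinates $(w,t)\in\mathbf R^{2s}\times\mathbf R^k$, centred at $q_0$, which split into tangential coordinates $x$ and normal coordinates $n$, with $S=\{n=0\}$. Up to a gauge transformation,*
$$A=A_0+a,\qquad a=O(|n|^2),$$
*where $A_0$ is a linear 1-form in $w$ and $\omega=\mathrm dA_0$ is the standard symplectic form of $\mathbf R^{2s}$. We may take $\partial_{t_i}=F_i$ at $q_0$. Moreover:*

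- *If $k\le2$, all the $w$ are tangential. For $k=1,2$, so is $t_k$. For $k=2$, the coordinate $t_1$ is normal and $a(\partial_{t_1})=0$.*
- *If $k\ge3$, all the $t$ are normal. A conjugate pair of the $w$ is either normal (type 2), mixed (type 3) or tangential (type 4). There is one mixed pair if $\dim S$ is odd, and none otherwise.*

*Proof.* The form $B|_S$ has maximal rank near $q_0$. Darboux's theorem gives coordinates $x$ on $S$, made of conjugate pairs and, if $\dim S$ is odd, of one more coordinate $x_0$ along the kernel. Let $\mathcal V\subset TM|_S$ be the $B$-orthogonal of the span of the pairs. It contains $\ker B$, and $\partial_{x_0}$ when there is one.

If $k\le2$, then $\mathcal V=\ker B$. We put $t_k=x_0$ and complete $\partial_{x_0}$ to a frame of $\mathcal V$. If $k\ge3$, then $TS\cap\ker B=0$ because $\ell_K$ is injective. We choose a frame of $\ker B$ and a symplectic frame of a complement of $\ker B$ in $\mathcal V$, the latter containing $\partial_{x_0}$ when there is one.

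The added vectors are transverse to $S$, and they define the coordinates $n$ of a tubular neighborhood. By construction $B=\omega$ at the points of $S$. The homotopy formula along the rays in $n$ gives $B-\omega=\mathrm da$, with $a=O(|n|^2)$ and $a(n\cdot\partial_n)=0$. ∎

Conjugating by $|g|^{1/4}$, we work with Lebesgue measure. Put $\pi_j=\hbar D_j-A_j$. For a vector field $\mathbf u$, let $\pi_{\mathbf u}=\frac12\sum(\mathbf u^j\pi_j+\pi_j\mathbf u^j)$. Then
$$[\pi_{\mathbf u},\pi_{\mathbf v}]=i\hbar B(\mathbf u,\mathbf v)-i\hbar\pi_{[\mathbf u,\mathbf v]}.\tag{5.1}$$

The polar part of $B|_{\mathcal E}$ is a smooth complex structure. Choose an orthonormal frame $(E_a)$ of $\mathcal E$ adapted to it, so that the vectors $\mathbf e_a=E_{2a-1}+iE_{2a}$ satisfy
$$B(\mathbf e_a,\mathbf e_b)=0,\qquad\big(iB(\mathbf e_a,\bar{\mathbf e}_b)\big)_{ab}>0,\qquad\sum_aB(E_{2a-1},E_{2a})=b_s.\tag{5.2}$$
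For a smooth function $\mathsf v$ and a real vector field $\mathbf u_0$, we then have
$$\begin{aligned}\mathcal L_\hbar&=\sum\pi_{E_a}^2+\sum\pi_{F_i}^2+\hbar^2\mathsf v\\&=\sum\pi_{\mathbf e_a}^*\pi_{\mathbf e_a}+\sum\pi_{F_i}^2+\hbar b_s+\hbar\pi_{\mathbf u_0}+\hbar^2\mathsf v.\end{aligned}\tag{5.3}$$

### 5.2 – A coercive estimate

**Lemma 5.2.** *For $v$ supported in a small neighborhood $\Omega$ of $q_0$,*
$$\langle(\mathcal L_\hbar-b_0\hbar)v,v\rangle\ge c\|\pi_Fv\|^2+c\hbar\int(|x|^2+|n|)|v|^2-C\hbar\epsilon\|v\|^2,$$
*where $\|\pi_Fv\|^2=\sum\|\pi_{F_i}v\|^2$.*

*Proof.* Put $Q=\langle\mathcal L_\hbar v,v\rangle$ and $\mathcal R=\hbar^{1/2}Q+\hbar^{3/2}\|v\|^2$. Any term $\hbar\|\pi_{\mathbf u}v\|\|v\|$ is $O(\mathcal R)$. Since $\|J\|\,\mathrm{Id}+iJ\ge0$, formulas (5.1) and (5.3) give
$$Q\ge(1-\|J\|)\|\pi_Fv\|^2+\hbar\int(b_s+\langle J,\beta\rangle)|v|^2-C\mathcal R.$$
The function $b_s+\langle J,\beta\rangle$ is critical at $q_0$ and equals $b$ on $S$. So it is at least $b_0+c|x|^2-C|n|(|x|+|n|)$.

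Next let $\theta=\beta(\epsilon^2+|\beta|^2)^{-1/2}$, so that $|\nabla\theta|\le C/\epsilon$. Pairing $[\pi_{F_i},\pi_{F_j}]v$ with $\theta_{ij}v$ gives
$$\hbar\int(|\beta|-\epsilon)|v|^2\le C\|\pi_Fv\|^2+C\hbar^2\epsilon^{-2}\|v\|^2+C\mathcal R.$$
Here $|\beta|\ge c|n|$ and $\hbar^2\epsilon^{-2}=\hbar\epsilon$. Combine the two estimates, shrink $\Omega$ to absorb $|n|(|x|+|n|)$, and move $\hbar^{1/2}Q$ to the left. ∎

### 5.3 – The eigenfunctions are tempered

Introduce the cyclotron and guiding-centre operators
$$z=\hbar^{-1/2}(\hbar D_w-A_0),\qquad W=w-\hbar^{1/2}\omega^{-1}z.$$
They satisfy $[z_a,z_b]=i\omega_{ab}$, $[W_a,W_b]=i\hbar(\omega^{-1})_{ab}$ and $[z,W]=0$. After a metaplectic transformation they act on different tensor factors.

Let $X$ be the tangential components of $(W,t)$, let $\epsilon\mathsf n$ be the normal ones, and let $\tau=\epsilon D_t$. Then
$$x-X\ \text{ and }\ n-\epsilon\mathsf n\quad\text{are $\epsilon^{3/2}$ times linear forms in $z$},\tag{5.4}$$
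$$\pi_w=\epsilon^{3/2}z-a_w,\qquad\pi_t=\epsilon^2\tau-a_t.\tag{5.5}$$
We regard $z$ as fast, $(X,\mathsf n,\tau)$ as slow, and $X$ as small. The commutators of $X$ with all variables are $O(\epsilon)$, and those among the $X$ are $O(\epsilon^3)$.

**Proposition 5.3.** *Let $u$ be a normalized eigenfunction with eigenvalue $\lambda\le b_0\hbar+C\hbar\epsilon$. Then $\lambda=b_0\hbar+O(\hbar\epsilon)$, and $u$ is $O(\hbar^\infty)$ away from $q_0$. After a cutoff near $q_0$, it is tempered in $z$, $\epsilon^{-1/2}X$, $\mathsf n$ and $\tau$.*

*Proof.* Let $\varrho$ be a Lipschitz function equal to $|x|^2+|n|$ near $q_0$ and positive elsewhere. By Lemma 5.2, (1.1) and a fixed partition of unity,
$$\mathcal L_\hbar\ge b_0\hbar+c\hbar\varrho-C\hbar\epsilon.$$
This gives the bound on $\lambda$. The weight $\Phi=(1+\varrho/\epsilon)^{1/2}$ satisfies $\hbar^2|\nabla\Phi|^2\le C\hbar\epsilon$. Agmon's identity therefore yields $\|e^\Phi u\|\le C$. By elliptic regularity, we may cut off $u$ inside $\Omega$ at the cost of an error $O(\hbar^\infty)$ in $C^\infty$ in the equation.

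Put $\hat\pi_{\mathbf u}=\hbar^{-1/2}\pi_{\mathbf u}$. By (5.1), the commutator of $\hbar^{-1}\mathcal L_\hbar$ with a monomial $T$ of degree $r$ in the $\hat\pi$ has degree at most $r+1$ and bounded coefficients. Testing the equation for $Tu$ against $Tu$, we find by induction that every $\|Tu\|$ is bounded.

Let $\mathscr O$ be the algebra generated by the $\hat\pi_{\mathbf u}$, $\epsilon^{-1/2}x$, $\epsilon^{-1}n$, the smooth functions and the bounded scalars. By the last two bounds and Cauchy–Schwarz, $\|Tu\|\le C$ for each $T\in\mathscr O$.

Now put $\tilde\pi_i=\epsilon^{-2}\pi_{F_i}$. We have $B(F_i,E_a)=0$, and $B(F_i,\cdot)=O(|n|)$. So (5.1) and the first line of (5.3) give
$$[\tilde\pi_i,\mathscr O]\subset\mathscr O,\qquad[\tilde\pi_i,\tilde\pi_j]\in\mathscr O,\qquad\epsilon^{-4}[\mathcal L_\hbar,\tilde\pi_i]\in\mathscr O+\sum_j\mathscr O\tilde\pi_j.$$
Lemma 5.2 implies
$$\|\tilde\pi_iv\|^2\le C\|v\|^2+C\epsilon^{-4}|\langle(\mathcal L_\hbar-\lambda)v,v\rangle|.$$
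Apply this to $v=\tilde\pi^Iu$. Since $\epsilon^{|I|/2}\tilde\pi^I\in\mathscr O$, estimate (4.1) gives $\|T\tilde\pi^Iu\|\lesssim\|\tilde\pi^Iu\|$ for $T\in\mathscr O$. Hence
$$\|\tilde\pi_i\tilde\pi^Iu\|\lesssim\max_{|I'|\le|I|}\|\tilde\pi^{I'}u\|,$$
and by induction $\|T\tilde\pi^Iu\|\lesssim1$ for all $T$ and $I$.

Finally, $a=O(|n|^2)$, and each $\partial_{t_j}$ is a combination of the $F_i$ modulo $O(|n|)$. By (5.4) and (5.5), the operators $z$, $\epsilon^{-1/2}X$, $\mathsf n$ and $\tau$ lie in the algebra generated by $\mathscr O$ and the $\tilde\pi_i$. ∎

## 6 – Two effective operators

### 6.1 – Removing the cyclotron motion

Expand the coefficients of $\hbar^{-1}\mathcal L_\hbar$ at $q_0$, and substitute (5.4) and (5.5). We obtain a Hermitian series $H$ in $X$ and $\epsilon^{1/2}$, with coefficients polynomial in $(z,\mathsf n,\tau)$. It is invariant under
$$(z,\epsilon^{1/2})\mapsto(-z,-\epsilon^{1/2}).\tag{6.1}$$
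By Taylor's formula, the eigenfunctions of Proposition 5.3 are quasimodes of $H$. Conversely, after a cutoff, a quasimode of $H$ solves $(\hbar^{-1}\mathcal L_\hbar-\lambda)u=O(\hbar^\infty)$.

Let $a^{(2)}(x;n)$ be the part of $a$ which is quadratic in $n$. Write $F_i=\sum_jf_i^j(x)\partial_{t_j}$ on $S$, and put $b_S=b|_S$. Define
$$\mathcal P(x)=\sum_i\Big(\sum_jf_i^j(x)\big(\tau_j-a_{t_j}^{(2)}(x;\mathsf n)\big)\Big)^2+\partial_nb_s(x,0)\cdot\mathsf n.$$

**Proposition 6.1.** *Lemma 4.2, applied at the eigenvalue $b_0$, reduces $H$ to a scalar series*
$$\mathcal N_1=b_S(X)+\epsilon\,\mathcal P(X)+O(\epsilon^2),$$
*which contains only integer powers of $\epsilon$.*

*Proof.* By (5.4) and (5.5),
$$Z_a:=\hbar^{-1/2}\pi_{\mathbf e_a}=\zeta_a(X)+\epsilon^{1/2}v_a+O(\epsilon).$$
Here $\zeta_a(x)=\mathbf e_a^w(x,0)\cdot z$ involves the $w$-components of $\mathbf e_a$, and $v_a$ does not contain $z$. The $w$-components of $F_i$ are $O(|n|)$, so
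$$\epsilon^{-2}\pi_{F_i}=\sum_jf_i^j(X)\big(\tau_j-a^{(2)}_{t_j}(X;\mathsf n)\big)+O(\epsilon^{1/2}).$$
Thus (5.3) becomes
$$H=\sum Z_a^*Z_a+b_S(X)+\epsilon\,\mathcal P(X)+O(\epsilon^{3/2}).$$

Since $B=\omega$ on $S$, (5.2) shows that the $\zeta_a(x)$ commute and that the matrix $\mathsf c_{ab}(x)=[\zeta_a,\zeta_b^*]$ is positive definite. So they annihilate a normalized Gaussian $\psi(x)$ in the fast variables, which depends smoothly on $x$. The leading term of $H$ is a harmonic oscillator with simple lowest eigenvalue $b_0$.

Let $V$ be the normalization of the series with symbol
$$\psi(X)-\epsilon^{1/2}\sum_{a,b}(\mathsf c^{-1})_{ab}\,\zeta_a^*\psi(X)\,v_b.$$
Its two terms are orthogonal, so normalizing changes it by $O(\epsilon)$. The second term is chosen so that $Z_aV=O(\epsilon)$.

The sizes of the commutators give $[b_S(X),V]=O(\epsilon^{3/2})$. Hence $(1-VV^*)HV=O(\epsilon)$ and
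$$V^*HV=b_S(X)+\epsilon\,\mathcal P(X)+O(\epsilon^{3/2}).$$
Lemma 4.2 changes this by $O(\epsilon^2)$. Finally $V$ is invariant under (6.1), so $\mathcal N_1$ is even in $\epsilon^{1/2}$. ∎

### 6.2 – Removing the model operator

We now regard as fast the pairs $(t_i/\epsilon,\tau_i)$ with $t_i$ normal. Denote by $\sigma$ the remaining components of $(\mathsf n,\tau)$. For $k\ge3$ these are the normal components of $W/\epsilon$. For $k=1,2$ we have $\sigma=\tau_k$. When $\sigma$ is frozen, $\mathcal P(x)$ becomes an operator $\mathcal P(x,\sigma)$ in the fast variables.

For $k\le2$, $\mathcal P(0,\sigma)$ is exactly $P(\sigma)$. For $k\ge3$, write $\beta=\ell_xn+O(|n|^2)$, and define $J_x$ by $\partial_nb_s(x,0)=-\langle J_x,\ell_x(\cdot)\rangle$. The momenta occurring in $\mathcal P(x,\sigma)$ have commutators $i\ell_x\mathsf n$. So, after a linear change of $t$, this operator is the model operator with parameters $(J_x,\ell_x|_{\ker B(x)},\ell_x\sigma)$.

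For $k\ge3$, the map $\sigma\mapsto\ell\sigma$ modulo $\ell(K)$ is an isomorphism, which we use as an identification. By Assumption 3, the lowest eigenvalue $\mu(x,\sigma)$ of $\mathcal P(x,\sigma)$ has constant multiplicity $N$ near $(0,\sigma_*)$. By Lemma 2.1 it is smooth and has a smooth orthonormal frame of eigenfunctions in $\mathscr S$.

Put $\hat X=\rho^{-2}X$ and $Y=(\hat X,\sigma-\sigma_*)$. Say that the pair $(t_k,\tau_k)$, for $k=1,2$, has type 1, and that tangential pairs of the $w$ always have type 4. Then
$$\text{a pair of $Y$ of type $l$ has commutator }\pm i\rho^{2l}.\tag{6.2}$$
Only types 1 and 4 occur for $k\le2$, and only types 2, 3 and 4 occur for $k\ge3$. Define the positive definite form
$$\mathfrak q(Y)=\tfrac12\mathrm{Hess}\,b_S(\hat X,\hat X)+\tfrac12\mathrm{Hess}\,\mu(\sigma-\sigma_*,\sigma-\sigma_*).$$

**Proposition 6.2.** *The quasimodes of $H_1=\epsilon^{-1}(\mathcal N_1-b_0)$ with $\lambda\le\Lambda+C\rho$ correspond, through Lemmas 4.1 and 4.2, to those of $\Lambda+\mathcal N_2$. Here $\mathcal N_2$ is an $N\times N$ series in $\rho^2$ and the small variables $Y$, and*
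$$\mathcal N_2=\mathfrak q(Y)+O(Y^3)+\rho^2O(Y)+O(\rho^4).$$
*All terms of order lower than $\rho^4$ are scalar.*

*Proof.* The series
$$H_1=\rho^{-4}\big(b_S(\rho^2\hat X)-b_0\big)+\mathcal P(\rho^2\hat X,\sigma)+O(\rho^4)$$
contains only even powers of $\rho$, with polynomial coefficients. Its term of order zero is $\frac12\mathrm{Hess}\,b_S(\hat X,\hat X)+\mathcal P(0,\sigma)$. For frozen $Y=y$ this is at least $\Lambda+c\min(1,|y|^2)$, by Assumption 3 and Lemma 2.1. So Lemma 4.1 lets us declare $Y$ small, and Lemma 4.2 applies at the eigenvalue $\Lambda$.

If $k\ge3$, let $V$ be the normalized Taylor series of the frame of eigenfunctions at $(\rho^2\hat X,\sigma)$. The variables $Y$ commute modulo $\rho^4$, so $HV$ may be computed with frozen variables to this order. We get
$$\Lambda+\mathcal N_2=\Big[\rho^{-4}\big(b_S(\rho^2\hat X)-b_0\big)+\mu(\rho^2\hat X,\sigma)\Big]\mathrm{Id}+O(\rho^4).$$

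If $k\le2$, let $V$ be the Taylor series of the ground state of $P(\sigma)$, which involves at most the single variable $\sigma$. Then $(1-VV^*)H_1V=O(\rho^2)$, so $\Lambda+\mathcal N_2=V^*H_1V+O(\rho^4)$. The coefficient of $\rho^2$ vanishes at $\hat X=0$. Indeed, this is true for the coefficient of $\rho^2$ in $H_1$, and also for the first Moyal correction, which contains the gradient of a quadratic form in $\hat X$. ∎

## 7 – Proof of Theorem 1.2

### 7.1 – The remaining oscillators

We alternate two operations, and keep the letter $Y$ for the current variables.

*Zooming by $a$* is Lemma 4.3. It divides the commutators by $\rho^{2a}$.

*Eliminating a type* applies when the pairs $Y_f$ of that type have commutator $\pm i$, and the series is $\mathfrak q(Y_f,Y)+\Gamma+O(\rho)$ with $\Gamma$ a constant Hermitian matrix. We regard $Y_f$ as fast; this set may be empty. For frozen $Y=y$, completing the square shows that the lowest eigenvalue of the main term is $e+\mathfrak q'(y)$, where $\mathfrak q'(y)=\min\mathfrak q(\cdot,y)$. Its eigenspace is a Gaussian, centred at a point linear in $y$, tensored with the lowest eigenspace of $\Gamma$. Lemma 4.1 makes $Y$ small. We then apply Lemma 4.2 with the normalized Taylor series $V$ of this frame.

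**The case $k\le2$.** Here all series are scalar. Zooming $\mathcal N_2$ by 1 gives $\mathfrak q+O(\rho)$. Eliminating type 1 gives
$$\nu+\mathfrak q'(Y)+O(\rho).$$
The number $\nu$ is the lowest eigenvalue of $\frac12\mu''(\sigma_*)D_y^2+\frac12\partial_{t_k}^2b_S(0)\,y^2$, as stated in the theorem. The remaining commutators are $\pm i\rho^6$.

Since $\mathfrak q'$ is non-degenerate, there is a real polynomial $y(\rho)=O(\rho)$ at which the gradient of this series is $O(\rho^4)$. Translate $Y$ by $y(\rho)$, subtract the constant terms of order less than $\rho^6$, and zoom by 3. We reach
$$H_*=\mathfrak q'(Y)+\text{const}+O(\rho).$$

**The case $k\ge3$.** Zoom $\mathcal N_2$ by 2. The term linear in $Y$ at order zero is scalar, so a translation removes it. Since $\mathcal N_2$ is even in $\rho$, we get
$$\mathfrak q(Y)+\Gamma+O(\rho^2).\tag{7.1}$$
If $\dim S=0$, only type 2 is present, and we call this series $H_*$.

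Otherwise eliminate type 2. The other commutators are $O(\rho^2)$, so the result is a constant plus $\mathfrak q'(Y)+O(\rho^2)$, and it is still even in $\rho$. Subtract the constant and zoom by 1. This gives
$$\mathfrak q'(Y)+\Gamma'+\rho L(Y)+O(\rho^2),\tag{7.2}$$
where $L$ is linear and matrix-valued. If $\dim S=1$, only type 3 remains, and we call this series $H_*$.

Otherwise eliminate type 3. We have $(1-VV^*)HV=O(\rho)$, and the remaining commutators are $O(\rho^2)$. So Lemma 4.2 gives a constant plus $\mathfrak q''(Y)+\rho L'(Y)+O(\rho^2)$. Here $L'$ is the mean of $L$ in the frozen Gaussian frame. It is linear, because the centre of the Gaussian is linear in $y$. Subtracting the constant and zooming by 1, we reach
$$H_*=\mathfrak q''(Y)+L'(Y)+\Gamma''+O(\rho).$$

### 7.2 – Conclusion

In every case, all variables of $H_*$ have commutators $\pm i$, and $H_*=H_{*0}+O(\rho)$. The operator $H_{*0}$ is a scalar harmonic oscillator plus an affine Hermitian matrix symbol. It is globally elliptic, so it has eigenvalues $e_1\le e_2\le\cdots\to+\infty$, and Lemma 4.2 applies to each of them. When $\dim S\ge2$, its quadratic part is obtained by minimizing $\mathfrak q$ over all variables not of type 4, which is the form described in the theorem.

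By (6.2) and the successive zooms, the spectral parameters $\lambda$ of $\mathcal L_\hbar$ and $\lambda^*$ of $H_*$ are related by
$$\lambda=\hbar\,\mathsf p(\rho)+\hbar^\kappa\lambda^*,\tag{7.3}$$
with $\kappa$ as in the theorem. Here $\mathsf p$ is a real polynomial. It equals $b_0+\Lambda\rho^4+\nu\rho^6+O(\rho^7)$ if $k\le2$, and $b_0+\Lambda\rho^4+O(\rho^8)$ if $k\ge3$.

For each distinct eigenvalue $e$ of $H_{*0}$, Lemma 4.2 gives a finite Hermitian matrix series $\mathcal N_e(\rho)=e+O(\rho)$. Take Hermitian Borel sums, and let $\lambda_j^*(\rho)$ be the ordered eigenvalues of these matrices. By Rellich's theorem [Ka], the eigenvalues of each polynomial truncation are analytic in $\rho$. Hence each $\lambda^*_j$ has a complete expansion in powers of $\rho$, beginning with $e_j$.

*Upper bound.* Lift the first $j$ eigenvectors through all the maps $U$; this direction requires no localization. After a cutoff we obtain $j$ approximate eigenfunctions of $\mathcal L_\hbar$, orthonormal modulo $O(\hbar^\infty)$. The min-max principle gives
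$$\lambda_j\le\hbar\,\mathsf p(\rho)+\hbar^\kappa\lambda_j^*+O(\hbar^\infty).\tag{7.4}$$

*Lower bound.* Take orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_j$. Inequality (7.4) provides the upper bounds on the spectral parameter required in Proposition 5.3 and in each use of Lemmas 4.1 and 4.3. So the maps $U^*$ turn these eigenfunctions into quasimodes of $H_*$. They are orthonormal modulo $O(\rho^\infty)$, and their spectral parameters are bounded above.

Each of these parameters is within $O(\rho^{1/2})$ of the spectrum of $H_{*0}$. From any sequence $\rho\to0$ we can extract a subsequence along which each stays near one fixed eigenvalue $e$. A last use of Lemma 4.2 gives $j$ almost orthonormal approximate eigenvectors of $\bigoplus_e\mathcal N_e$. The min-max principle then gives the reverse of (7.4) along the subsequence. As the sequence was arbitrary,
$$\lambda_j=\hbar\,\mathsf p(\rho)+\hbar^\kappa\lambda_j^*(\rho)+O(\hbar^\infty).$$

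This proves the expansion and the formulas in statements 1 and 2. Finally, $\Lambda>0$ for $k\ge2$ by Lemma 2.1, and $\Lambda=0$ for $k\le1$ by definition. ∎
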